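\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\DM}{\operatorname{\mathbf{DM}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\uEnd}{\operatorname{\underline{End}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\uCH}{\underline{CH}}
\newcommand{\oo}{\operatornamewithlimits{\otimes}\limits}
\newcommand{\eff}{{\operatorname{eff}}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\phi}{\varphi}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
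\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{para}[lemma]{}
\numberwithin{equation}{section}

\begin{document}
\title{Heights and Weil reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn and Yamazaki asked whether the Somekawa $K$-group of a collection of
tori is presented by the projection formula and the Steinberg relation. We
show that it is not. In characteristic zero, such a presentation holds over
all extension fields for all tori split by a given Galois extension if and
only if the Sylow subgroups of the Galois group are cyclic. Moreover, every
torus which is not retract rational occurs in a counterexample. The
obstruction is a height pairing. The same method characterizes universal
$CH_0$-triviality by a K\"unneth formula.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\begin{para}
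All fields in this article have characteristic zero. Let $T_1,\dots,T_n$ be
tori over a field $k$. Their Mackey product $(T_1\oo^M\dots\oo^M T_n)(k)$ is
generated by symbols $\{x_1,\dots,x_n\}_{K/k}$, where $K/k$ is finite and
$x_i\in T_i(K)$, subject to multilinearity and the projection formula.
Imposing Weil reciprocity on all curves gives the group $K(k;T_1,\dots,T_n)$
of Kato and Somekawa \cite{somekawa}. Kahn and Yamazaki \cite{ky} identified
it with
\[\Hom_{\DM_-^\eff}(\Z,T_1[0]\otimes\dots\otimes T_n[0]).\]

Their proof goes through an intermediate quotient of the Mackey product, the
\emph{$K$-group of Milnor type} $\tilde K(k;T_1,\dots,T_n)$. In it one only
kills the symbols which have two entries of the form $\chi(a)$ and
$\chi'(1-a)$, for cocharacters $\chi,\chi'$ defined over $K$. There is a
surjection
\begin{equation}\label{eq1}
\tilde K(k;T_1,\dots,T_n)\to K(k;T_1,\dots,T_n).
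\end{equation}
They show that it is bijective when every $T_i$ is the quotient of an
invertible torus by an invertible subtorus \cite[Prop. 8.8 b)]{ky}. This
condition means that $T_i$ is retract rational (see \S\ref{retract}). They ask
whether \eqref{eq1} is bijective for arbitrary tori \cite[Question 8.9]{ky}.
\end{para}

\begin{para}\label{notation}
The answer is negative, and we determine the splitting groups for which it is
positive. Throughout, $L/k_0$ is a finite Galois extension with group $G$,
$e$ is the exponent of $G$, and
\[N=R^1_{L/k_0}\G_m\]
is the norm one torus. Note that $|G|=e$ if and only if all Sylow subgroups
of $G$ are cyclic.
\end{para}

\begin{theorem}\label{thmA}
Let $n\ge 2$. There is a finitely generated regular extension $k/k_0$ such
that, for $T_1=\dots=T_n=N$, the kernel of \eqref{eq1} contains an element of
order $|G|/e$. Consequently, the following conditions are equivalent:\\
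a) The map \eqref{eq1} is bijective for every extension $k/k_0$ and all
$k$-tori $T_1,\dots,T_n$ split by $Lk$.\\
b) All Sylow subgroups of $G$ are cyclic.
\end{theorem}

For example, take $L/\Q$ biquadratic and $n=2$. Then $N$ has dimension $3$,
and the proof yields a field $k$ of transcendence degree $11$ over $\Q$. The
next theorem shows that every torus excluded by the hypothesis of Kahn and
Yamazaki gives rise to a counterexample.

\begin{theorem}\label{thmB}
Let $T$ be a $k_0$-torus split by $L$ which is not retract rational, and let
$n\ge 2$. There is a finitely generated regular extension $k/k_0$ such that
\eqref{eq1} is not injective for $(T_1,\dots,T_n)=(T,N,\dots,N)$.
\end{theorem}

\begin{para}
There is a parallel statement for algebraic cycles. For a smooth projective
variety $X$, let $\uCH_0(X)$ be the Mackey functor $K\mapsto CH_0(X_K)$. The
exterior product gives a surjection
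\begin{equation}\label{eq2}
(\uCH_0(X)\oo^M\uCH_0(X'))(k)\to CH_0(X_k\times_k X'_k).
\end{equation}
Recall that $X$ is \emph{universally $CH_0$-trivial} if the degree map
$CH_0(X_K)\to\Z$ is bijective for every extension $K$ of the ground field.
\end{para}

\begin{theorem}\label{thmC}
Let $X$ be a smooth projective geometrically connected $k_0$-variety.\\
a) The map \eqref{eq2} is bijective for every extension $k/k_0$ and every
smooth projective $k$-variety $X'$ if and only if $X$ is universally
$CH_0$-trivial. It is enough to test curves $X'$.\\
b) Suppose that $X$ is a compactification of a torus $T$ as in Theorem
\ref{thmB}, and let $X'$ be a smooth projective compactification of $N$. Then
\eqref{eq2} is not injective for some finitely generated regular extension
$k/k_0$.
\end{theorem}

\begin{para}
Mackey products have been used to bound Somekawa's groups by Kahn over finite
fields \cite{knote}, and by Raskind and Spie\ss\ over $p$-adic fields
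\cite{rs}. The latter also proved that \eqref{eq2} becomes bijective once Weil
reciprocity is imposed. The closest negative results known to us concern a
different map, the Galois symbol, whose source is the target of \eqref{eq1}
taken modulo an integer. Its injectivity was disproved for tori by Spie\ss\
and Yamazaki \cite{sy}, and recently for elliptic curves by Hiranouchi
\cite{hir}.
\end{para}

\begin{para}
The difficulty is to find an invariant of $\tilde K$ which does not factor
through $K$. Galois cohomology, or any other homotopy invariant theory with
transfers, is useless here because it satisfies Weil reciprocity.

We take $k=k_0(B)(t)$ for a variety $B$, so that a finite extension of $k$ is
the function field of a family of curves $Y\to B$. Following
Colliot-Th\'el\`ene and Sansuc \cite{cts}, a point of a torus over $k_0(Y)$
determines divisor classes on $Y_L$, indexed by a flasque lattice. We
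intersect these classes and push the result down to $B_L$. This imitates the
description of the N\'eron--Tate height over a function field as an
intersection number, and its relative version, the Deligne pairing. The
resulting height kills the Steinberg relations (\S\ref{s:heights}). We
evaluate it on one Weil relation, carried by a constant elliptic curve
(\S\S\ref{s:genus1}--\ref{s:main}). Its value is essentially the identity map
of a lattice, and Appendix \ref{app} shows that this value is not zero.
\end{para}

\begin{para}
The scope of these results is limited to presentations of Somekawa's groups.
They do not bear on the deeper conjectures about these groups, such as their
expected description as $\Ext$ groups of mixed motives. We also do not know
whether \eqref{eq1} is always bijective over local and global fields, or for
pairs of the form $(\G_m,T)$.
\end{para}

\section{Tori and flasque resolutions}

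\begin{para}
A \emph{lattice} is a $G$-module which is free of finite rank over $\Z$. A
\emph{permutation module} is a direct sum of modules $\Z[G/H]$. A lattice is
\emph{invertible} if it is a direct summand of a permutation lattice. A
lattice $F$ is \emph{flasque} if $\hat H^{-1}(H,F)=0$ for all subgroups $H$ of
$G$, or equivalently if
\begin{equation}\label{eq:flasque}
\Ext^1_G(F,Q)=0\quad\text{for every permutation module $Q$.}
\end{equation}

Let $T$ be a $k_0$-torus split by $L$, with character lattice $\hat T$. By
\cite[\S 1]{cts} there is a \emph{flasque resolution}
\begin{equation}\label{eq:res}
0\to \hat T\to\hat P\to F\to 0,
\end{equation}
where $\hat P$ is a permutation lattice and $F$ is flasque. We write
$1\to S\to P\to T\to 1$ for the dual sequence of tori, and put
\[\sH_T(K)=\Coker(P(K)\to T(K))=H^1(K,S).\]
This is a quotient of $T$ as a Mackey functor, the transfers being the norms.
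\end{para}

\begin{para}\label{retract}
We shall use two known results.
\begin{enumerate}
\item (Saltman \cite[Th. 3.14]{saltman}.) The torus $T$ is retract rational if
and only if $F$ is invertible.
\item (Endo--Miyata \cite{em}, see also \cite[Prop. 2]{cts}.) If all Sylow
subgroups of a finite group are cyclic, then its flasque lattices are
invertible.
\end{enumerate}
If $F$ is invertible, $T=P/S$ satisfies the hypothesis of
\cite[Prop. 8.8 b)]{ky}. Conversely, suppose that $\hat T$ is the kernel of a
surjection of invertible lattices. Adding the same invertible lattice to both,
we get a resolution \eqref{eq:res} with $F$ invertible.
\end{para}

\begin{definition}
Let $F_1,\dots,F_n$ be lattices, let $F_\otimes=F_1\otimes\dots\otimes F_n$,
and let $M$ be a $G$-module. A $G$-map $F_\otimes\to M$ is \emph{negligible}
if it is a sum of composites of $G$-maps of the form
\[F_\otimes\xrightarrow{1\otimes u\otimes 1}
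F_1\otimes\dots\otimes Q\otimes\dots\otimes F_n\to M,\]
where $u:F_i\to Q$ is a map to a permutation lattice. We write $\sQ(M)$ for
the quotient of $\Hom_G(F_\otimes,M)$ by the negligible maps. It is a functor
of $M$.
\end{definition}

\begin{lemma}\label{l:nu}
Let $T_1,\dots,T_n$ be $k_0$-tori split by $L$, and let $F_i$ be the last term
of a flasque resolution of $\hat T_i$. The order $\nu(T_1,\dots,T_n)$ of the
class of the identity in $\sQ(F_\otimes)$ does not depend on the resolutions.
\end{lemma}

\begin{proof}
Let $F_i'$ come from another resolution. By \eqref{eq:flasque}, the identity
of $\hat T_i$ extends to maps between the two resolutions in both directions.
They induce $a_i:F_i\to F_i'$ and $b_i:F_i'\to F_i$ such that $1-b_ia_i$
factors through $\hat P_i$. Put $a=\bigotimes a_i$ and $b=\bigotimes b_i$.
Then $1-ba$ is negligible. If multiplication by $m$ on $F'_\otimes$ is
negligible, so is $mba$, and hence so is multiplication by $m$ on $F_\otimes$.
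We conclude by symmetry.
\end{proof}

\section{Heights}\label{s:heights}

\begin{para}\label{types}
Let $K/k_0$ be a finitely generated extension. By a \emph{model} of $K$ we
mean a smooth projective connected $k_0$-variety $Y$ with function field $K$.
The scheme $Y_L$ may be disconnected. Its group of divisors $\Div(Y_L)$ is a
permutation module.

Fix a resolution \eqref{eq:res}. A point $x\in T(K)$ is a $G$-map
$\hat T\to (K\otimes_{k_0} L)^*$. By \eqref{eq:flasque}, $\div\circ\, x$
extends to a $G$-map $\hat P\to\Div(Y_L)$. This extension induces a $G$-map
\[c:F\to\Pic(Y_L).\]
We call any map obtained in this way a \emph{type} of $x$ on $Y$. Two types of
$x$ differ by a map which factors through $\Div(Y_L)$, hence through a
permutation lattice.
\end{para}

\begin{lemma}\label{l:types}
a) The sum of a type of $x$ and a type of $x'$ is a type of $xx'$. If $x$
lifts to $P(K)$, then $0$ is a type of $x$.\\
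b) Let $g:Y'\to Y$ be a surjective morphism of models, corresponding to an
extension $K'/K$. If $c$ is a type of $x$ on $Y$, then $g^*c$ is a type of $x$
on $Y'$.\\
c) Suppose moreover that $K'/K$ is finite. If $c'$ is a type of $x'\in T(K')$
on $Y'$, then $g_*c'$ is a type of $N_{K'/K}(x')$ on $Y$.
\end{lemma}

\begin{proof}
Additivity is clear. If $\tilde x\in P(K)$ lifts $x$, then
$\div\circ\,\tilde x$ is an extension of $\div\circ\, x$ whose values are
principal divisors. This proves a). The formulas $g^*\div(a)=\div(a)$ and
$g_*\div(a')=\div(N_{K'/K}\,a')$ give b) and c).
\end{proof}

\begin{para}\label{height}
Let $n\ge2$, and let $T_1,\dots,T_n$ be $k_0$-tori split by $L$, with chosen
flasque resolutions. Let $B$ be a smooth projective geometrically connected
$k_0$-variety. Put
\[\kappa=k_0(B),\qquad k=\kappa(t).\]

Let $K/k$ be finite and $x_i\in T_i(K)$. By resolution of singularities, $K$
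has a model $Y$ for which the inclusion $\kappa\subset K$ comes from a
morphism $\pi:Y\to B$. We have $\dim Y=\dim B+1$. Choose a type $c_i$ of each
$x_i$ on $Y$. The \emph{height}
\[h(x_1,\dots,x_n)\in\sQ(CH^{n-1}(B_L))\]
is the class of the $G$-map
\begin{equation}\label{eq:height}
m_1\otimes\dots\otimes m_n\mapsto \pi_*(c_1(m_1)\cdots c_n(m_n)).
\end{equation}
\end{para}

\begin{proposition}\label{p:height}
The height does not depend on the choices, and defines a homomorphism
\[h:(T_1\oo^M\dots\oo^M T_n)(k)\to \sQ(CH^{n-1}(B_L)).\]
It factors both through $(\sH_{T_1}\oo^M\dots\oo^M\sH_{T_n})(k)$ and through
$\tilde K(k;T_1,\dots,T_n)$.
\end{proposition}

\begin{proof}
By \S\ref{types}, changing one of the $c_i$ changes \eqref{eq:height} by a
negligible map. Any two models are dominated by a third one. For a birational
morphism $g$ we have $g_*g^*=1$, so Lemma \ref{l:types} b) gives independence
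of $Y$. By Lemma \ref{l:types} a), $h$ is multilinear and vanishes as soon as
some $x_i$ lifts to $P_i(K)$.

Let $K'/K$ be finite and $x_i'\in T_i(K')$. Choose a morphism of models
$g:Y'\to Y$ and a type $c_i'$ of $x_i'$ on $Y'$. Then
\[g_*\Big(c_i'(m_i)\cdot\prod_{j\ne i}g^*c_j(m_j)\Big)
=g_*c_i'(m_i)\cdot\prod_{j\ne i}c_j(m_j).\]
By Lemma \ref{l:types} b) and c), this is the projection formula for $h$.

Finally, $\Ext^1_H(F_i,\Z)=0$ for every subgroup $H$ of $G$, by
\eqref{eq:flasque} and Shapiro's lemma. Hence every cocharacter $\chi$ of
$T_i$ over $K$ lifts to $P_i$. So $h$ kills every symbol with an entry
$\chi(a)$, and in particular the Steinberg relations.
\end{proof}

\begin{lemma}\label{l:constant}
Let $K=\kappa'(t)$, where $\kappa'/\kappa$ is finite. Suppose that, for some
$i$, we have $x_j\in T_j(\kappa')$ for all $j\ne i$. Then
$h(x_1,\dots,x_n)=0$.
\end{lemma}

\begin{proof}
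Let $B'\to B$ be a model of $\kappa'$. Take $Y=B'\times\P^1$, with projection
$q:Y\to B'$. For $j\ne i$ we may take $c_j=q^*c_j'$, where $c_j'$ is a type of
$x_j$ on $B'$. Then
\[q_*(c_1(m_1)\cdots c_n(m_n))=q_*c_i(m_i)\cdot\prod_{j\ne i}c'_j(m_j).\]
The map $q_*c_i$ takes its values in the permutation lattice $CH^0(B'_L)$.
Hence \eqref{eq:height} is negligible.
\end{proof}

\section{Points of tori on a constant elliptic curve}\label{s:genus1}

We first show that points with a prescribed type exist.

\begin{lemma}\label{l:realize}
Let $Y$ be a model of $K$ which has a rational point $y_0$, and let $\Sigma$
be a finite set of (not necessarily closed) points of $Y$. Every $G$-map
$c:F\to\Pic(Y_L)$ is a type of some $x\in T(K)$ which is regular at the points
of $\Sigma$.
\end{lemma}

\begin{proof}
Let $R$ be the semi-local ring of $Y$ at $\Sigma\cup\{y_0\}$, and let
$R_L=R\otimes_{k_0} L$. Let $U$ be the kernel of the evaluation
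$R_L^*\to L^*$ at $y_0$, so that $R_L^*=L^*\times U$ as $G$-modules. Let
$\Div'$ be the group of divisors on $Y_L$ whose support contains no point
above $\Sigma\cup\{y_0\}$. Since $\Pic(R_L)=0$ and $Y$ is geometrically
connected, the sequence
\[0\to U\xrightarrow{\div}\Div'\to\Pic(Y_L)\to 0\]
is exact.

By Hilbert's theorem 90 for semi-local rings, $H^1(H,R_L^*)=0$ for every
subgroup $H$ of $G$. Hence $H^1(H,U)=0$, and therefore
$\Ext^1_G(\hat P,U)=0$. So the composite $\hat P\to F\to\Pic(Y_L)$ lifts to a
$G$-map $\hat P\to\Div'$. Its restriction to $\hat T$ is a $G$-map
$\hat T\to U$. This is a point of $T(R)$ of type $c$.
\end{proof}

\begin{para}
Fix an elliptic curve $E$ over $\Q$ without complex multiplication, and regard
it as a curve over $k_0$. Then $\End(E_L)=\Z$. Let
\[\wp=[\Delta]-[0\times E]-[E\times 0]\in\Pic(E\times E)\]
be the Poincar\'e class. For two morphisms $u,u':Z\to E_L$, put
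\[\langle u,u'\rangle=(u,u')^*\wp\in\Pic(Z).\]
This pairing is symmetric, and it is bilinear by the theorem of the cube.
\end{para}

\begin{lemma}\label{l:poincare}
Let $Z$ be a smooth projective $L$-variety, and let $\pi$ and $z$ be the
projections of $Z\times E_L$ to $Z$ and $E_L$. For $u,u':Z\to E_L$ we have
\[\pi_*(\langle u\pi,z\rangle\cdot\langle u'\pi,z\rangle)=\langle u,u'\rangle.\]
\end{lemma}

\begin{proof}
Write $\Gamma_u$ for the graph of $u$. Then
$\langle u\pi,z\rangle=[\Gamma_u]-[\Gamma_0]-\pi^*u^*[0]$. The last term does
not contribute, because $\langle u'\pi,z\rangle$ has degree $0$ on the fibres
of $\pi$. The first two terms give
$\langle u',u\rangle-\langle u',0\rangle=\langle u,u'\rangle$.
\end{proof}

\begin{para}\label{base}
We now choose the base $B$ of \S\ref{height}. For $i=1,2$, take any flasque
resolution of $\hat T_i$. Let $A_i$ be the abelian variety over $k_0$ defined
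by
\[A_i(R)=\Hom_G(F_i,E(R\otimes_{k_0}L)).\]
It is a twisted form of a power of $E$. Evaluation at $m\in F_i$ is a
homomorphism $e_m:A_{i,L}\to E_L$, and $m\mapsto e_m$ is a $G$-isomorphism
$F_i\simeq\Hom(A_{i,L},E_L)$.

For $i\ge 3$, let $X_i$ be a smooth projective equivariant compactification of
$T_i$ \cite{cths}. We use Voskresenski\u\i's flasque resolution of $\hat T_i$
(see \cite{cts}). In it, $\hat P_i$ is the group of divisors on $X_{i,L}$
supported on the boundary, and $F_i=\Pic(X_{i,L})$. The identity of $F_i$ is
then a type on $X_i$ of the generic point of $T_i$. Put
\[B=A_1\times A_2\times X_3\times\dots\times X_n.\]
This variety is smooth, projective and geometrically connected, and it has a
rational point.
\end{para}

\begin{lemma}\label{l:split}
The $G$-map $\iota:F_\otimes\to CH^{n-1}(B_L)$ given by
\[\iota(m_1\otimes\dots\otimes m_n)=
\langle e_{m_1},e_{m_2}\rangle\times m_3\times\dots\times m_n\]
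has a $G$-equivariant retraction $\rho$.
\end{lemma}

\begin{proof}
The $X_{i,L}$ are split smooth projective toric varieties, so they are
cellular. The exterior product is therefore an isomorphism
\[CH^*((A_1\times A_2)_L)\otimes\bigotimes_{i\ge3}CH^*(X_{i,L})\simeq
CH^*(B_L).\]
It is $G$-equivariant, so
$\Pic((A_1\times A_2)_L)\otimes F_3\otimes\dots\otimes F_n$ is a direct
summand of the $G$-module $CH^{n-1}(B_L)$. This reduces us to $n=2$.

The quotient of $\Pic((A_1\times A_2)_L)$ by the classes coming from the two
factors is the group of divisorial correspondences
$\Hom(A_{1,L},A_{2,L}^\vee)$. The class $\wp$ identifies $E$ with its dual, and
$\End(E_L)=\Z$. Choosing bases of $F_1$ and $F_2$, we see that $\iota$ induces
a bijection of $F_1\otimes F_2$ onto this quotient. Its inverse gives $\rho$.
\end{proof}

\begin{para}\label{points}
Let $Y=B\times E$, with projections $\pi:Y\to B$ and $z:Y\to E$. Its function
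field is $\kappa(E)$. We define points $x_i\in T_i(\kappa(E))$ as follows.

For $i=1,2$, we take for $x_i$ a point of type
\[c_i:F_i\to\Pic(Y_L),\qquad c_i(m)=\langle e_m\pi,z\rangle,\]
where $e_m$ is viewed as a morphism on $B_L$. Such points exist by Lemma
\ref{l:realize}. We choose $x_1$ first, and let $\Sigma$ be the finite set of
closed points of the generic fibre $E_\kappa$ at which it is not regular. We
then choose $x_2$ regular at $\Sigma$. For $i\ge3$, we let
$x_i\in T_i(\kappa)$ be the generic point of $T_i$. By Lemma \ref{l:types} b),
the pull-back $F_i=\Pic(X_{i,L})\to\Pic(Y_L)$ is a type of this point.

Choose a nonconstant function $f\in k_0(E)$, and make $\kappa(E)$ a finite
extension of $k=\kappa(t)$ by sending $t$ to $f$. Lemma \ref{l:poincare} and
the projection formula give
\begin{equation}\label{eq:value}
h(\{x_1,\dots,x_n\}_{\kappa(E)/k})=[\iota]\quad\text{in }\sQ(CH^{n-1}(B_L)).
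\end{equation}
\end{para}

\section{Main theorem}\label{s:main}

\begin{para}\label{weil}
We recall the relations which define $K(k;T_1,\dots,T_n)$
\cite[Def. 5.1]{ky}. Let $C$ be a smooth projective connected $k$-curve, let
$\phi\in k(C)^*$, and let $g_i\in T_i(k(C))$. Suppose that for every closed
point $y\in C$ there is an index $i(y)$ such that $g_j$ is regular at $y$ for
all $j\ne i(y)$. Then
\begin{equation}\label{eq:weil}
\sum_{y\in C}\{g_1(y),\dots,\partial_y(g_{i(y)},\phi),\dots,g_n(y)\}_{k(y)/k}
\end{equation}
vanishes in $K(k;T_1,\dots,T_n)$. Here $\partial_y(g,\phi)\in T_{i(y)}(k(y))$
is the local symbol. We only need to know that it equals $g(y)^{v_y(\phi)}$
when $g$ is regular at $y$ \cite[Cor. 4.11 a)]{ky}.
\end{para}

\begin{para}\label{constant}
Let $C$ be a smooth projective geometrically connected curve over a field
$\kappa$. Let $f\in\kappa(C)$ be nonconstant, and put $k=\kappa(t)$. Call a
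closed point of $C_k$ \emph{constant} if it lies above a closed point $y$ of
$C$. Its residue field is then $\kappa(y)(t)$.

The other closed points are those of the spectrum of
$\kappa(C)\otimes_\kappa k$, which is a localization of $\kappa(C)[t]$. Among
them, $f-t$ has no pole and exactly one zero $\eta$, which is simple. The
residue field of $\eta$ is $\kappa(C)$, viewed as an extension of $k$ through
$t\mapsto f$.
\end{para}

\begin{theorem}\label{tmain}
Let $n\ge2$, let $T_1,\dots,T_n$ be $k_0$-tori split by $L$, and let
$k=k_0(B)(t)$ with $B$ as in \S\ref{base}. Then the kernel of \eqref{eq1}
contains an element of order $\nu(T_1,\dots,T_n)$.
\end{theorem}

\begin{proof}
We apply \S\ref{weil} to the curve $E_k$, the function $\phi=f-t$, and the
points $g_i=x_i$ of \S\ref{points}. All the $x_i$ are regular at the
nonconstant points. At a constant point we take $i(y)=1$ if it lies above
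$\Sigma$, and $i(y)=2$ otherwise. The regularity condition is then satisfied.
Let $w\in\tilde K(k;T_1,\dots,T_n)$ be the element \eqref{eq:weil}. It lies in
the kernel of \eqref{eq1}.

Consider the term of $w$ at the constant point above $y\in E_\kappa$. All its
entries but one are defined over $\kappa(y)$, so its height is zero by Lemma
\ref{l:constant}. By \S\ref{constant}, the only nonconstant point which
contributes to $w$ is $\eta$, and its term is
$\{x_1,\dots,x_n\}_{\kappa(E)/k}$. Thus $h(w)=[\iota]$ by \eqref{eq:value}.

The retraction $\rho$ of Lemma \ref{l:split} sends $[\iota]$ to the class of
the identity in $\sQ(F_\otimes)$. This class has order $\nu(T_1,\dots,T_n)$.
On the other hand, \eqref{eq1} is bijective over $Lk$, where the tori are
split. So $|G|\,w=0$ by restriction and transfer. A suitable multiple of $w$
therefore has the required order.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
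The assertions on the kernel follow from Theorem \ref{tmain} and Proposition
\ref{p:app} below. They show that a) implies b) in Theorem \ref{thmA}.
Conversely, assume b). Then the Sylow subgroups of the Galois group of $Lk/k$
are cyclic. By \S\ref{retract}, every $k$-torus split by $Lk$ satisfies the
hypothesis of \cite[Prop. 8.8 b)]{ky}, and this gives a).
\end{proof}

\section{Application to algebraic cycles}

\begin{para}\label{cycle}
Let $\kappa,C,f,k$ be as in \S\ref{constant}, and let $X,X'$ be smooth
projective $\kappa$-varieties. Let $a\in CH_1(X\times C)$ and
$a'\in CH_1(X'\times C)$. For a closed point $y$ of $C_k$, write $a(y)$ and
$a'(y)$ for their pull-backs to the fibres at $y$. Put
\begin{equation}\label{eq:w}
w=\sum_{y\in C_k}v_y(f-t)\,\{a(y),a'(y)\}_{k(y)/k}
\in(\uCH_0(X)\oo^M\uCH_0(X'))(k).
\end{equation}
The intersection product of the pull-backs of $a$ and $a'$ to
$X\times X'\times C$ is a correspondence from $C$ to $X\times X'$. It sends
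$\div(f-t)$ to the image of $w$ under \eqref{eq2}. Hence $w$ lies in the
kernel of \eqref{eq2}.
\end{para}

\begin{proof}[Proof of Theorem \ref{thmC} b)]
Since $F$ is flasque, the $S$-torsor $P\to T$ extends to $X$
\cite[Prop. 9]{cts}. Evaluating it at closed points and taking corestrictions
is compatible with rational equivalence \cite[Prop. 12]{cts}. We get a
morphism of Mackey functors $\uCH_0(X)\to\sH_T$ which sends the class of a
point $x\in T(K)$ to its image in $\sH_T(K)$. The same holds for $X'$ and $N$.

Apply \S\S\ref{base} and \ref{points} to $(T_1,T_2)=(T,N)$. The points
$x_1,x_2$ extend to morphisms from $E_\kappa$ to $X_\kappa$ and $X'_\kappa$.
Take for $a,a'$ their graphs in \eqref{eq:w}, and consider the image of $w$ in
$(\sH_T\oo^M\sH_N)(k)$. The terms at constant points have height zero by Lemma
\ref{l:constant}. The term at $\eta$ has height $[\iota]$, which is not zero
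by Lemma \ref{l:split} and Proposition \ref{p:app} b). Thus $w\ne0$.
\end{proof}

For an arbitrary variety we use another height, with values in a group of
zero-cycles.

\begin{proposition}\label{p:curve}
Keep the notation of \S\ref{cycle}, with $X'=C$. If \eqref{eq2} is injective
over $k=\kappa(t)$, then $CH_0(X)\to CH_0(X_{\kappa(C)})$ is surjective.
\end{proposition}

\begin{proof}
Let $M$ be the cokernel of this map. A finite extension $K$ of $k$ is the
function field of a smooth projective connected $\kappa$-curve $D$. Let
$\alpha\in CH_0(X_K)$ and $\beta\in CH_0(C_K)$. Lift them to
$a\in CH_1(X\times D)$ and $b\in CH_1(C\times D)$. Intersect the pull-backs of
$a$ and $b$ on $X\times C\times D$, push the result to $X\times C$, and
restrict it to $X_{\kappa(C)}$. Let $h'(\alpha,\beta)\in M$ be the class
obtained.

It does not depend on the lifts. Indeed, two choices of $a$ differ by cycles
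lying above closed points $d$ of $D$. Such a cycle produces a cycle on
$X\times C$ lying above the support of a divisor representing $b(d)$, and this
vanishes on $X_{\kappa(C)}$. Two choices of $b$ differ by a combination of
fibres $C\times d$. Such a fibre produces the push-forward of $a(d)$ to $X$,
which comes from $CH_0(X)$. The projection formula for finite morphisms
$D'\to D$ now shows that $h'$ defines a homomorphism
\[h':(\uCH_0(X)\oo^M\uCH_0(C))(k)\to M.\]

Let $\alpha\in CH_0(X_{\kappa(C)})$. In \eqref{eq:w}, take for $a$ a lift of
$\alpha$ and for $a'$ the diagonal of $C$. At the constant point above
$y\in C$, we have $D=\P^1_{\kappa(y)}$, and $a'(y)$ has a lift supported on
$y\times D$. So $h'$ kills the corresponding term. At $\eta$ we have $D=C$, and
we may take $b$ to be the diagonal. Hence $h'(w)$ is the class of $\alpha$. By
hypothesis $w=0$, so this class vanishes.
\end{proof}

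\begin{proof}[Proof of Theorem \ref{thmC} a)]
If $X$ is universally $CH_0$-trivial, then $\uCH_0(X)=\Z$ as a sheaf with
transfers. The left hand side of \eqref{eq2} is then $CH_0(X')$, and so is the
right hand side by \cite[Th. 1.5]{ky}.

Conversely, assume that \eqref{eq2} is injective whenever $X'$ is a curve.
Choose a chain of fields
\[k_0=\kappa_0\subset\kappa_1\subset\dots\subset\kappa_d=k_0(X)\]
in which each $\kappa_i$ is algebraically closed in $k_0(X)$ and each step has
transcendence degree one. Then $\kappa_{i+1}$ is the function field of a
smooth projective geometrically connected $\kappa_i$-curve. By Proposition
\ref{p:curve}, all the maps
$CH_0(X_{\kappa_i})\to CH_0(X_{\kappa_{i+1}})$ are surjective. So the class of
the generic point in $CH_0(X_{k_0(X)})$ comes from a zero-cycle on $X$,
necessarily of degree one. This is a decomposition of the diagonal, and it
implies that $X$ is universally $CH_0$-trivial \cite[Lemma 1.3]{actp}.
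\end{proof}

\appendix

\section{Negligible endomorphisms}\label{app}

\begin{para}
Let $H$ be a subgroup of $G$ and $M$ a lattice. We write
\[\uEnd_H(M)=\hat H^0(H,\End_\Z(M))\]
for the ring of $H$-endomorphisms of $M$ modulo those which factor through a
free $\Z[H]$-module. For $H'\subset H$, we write $\Tr_{H'}^H$ for the trace
from $H'$-invariants to $H$-invariants. It induces corestriction on
$\hat H^0$.
\end{para}

\begin{para}\label{phi}
The character lattice of $N$ is the dual of the augmentation ideal of $\Z[G]$.
Dualizing a surjection from a free module onto this ideal gives an exact
sequence of lattices
\begin{equation}\label{eq:phi}
0\to\Z\to\Z[G]\to\Z[G]^r\to\Phi\to0
\end{equation}
in which the image of the middle map is $\hat N$. We have
$\hat H^{-1}(H,\Phi)\simeq\hat H^1(H,\Z)=0$ for every subgroup $H$. So $\Phi$
is the last term of a flasque resolution of $\hat N$. (For $G=(\Z/2)^2$ we may
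take $r=2$. Then $\Phi$ has rank $5$, and $\dim B=10$ when $n=2$.)

By \eqref{eq:phi}, tensoring with $\Phi$ is the double shift in the category
of $H$-lattices modulo projectives. It is therefore fully faithful. In
particular, for every lattice $M$ and every $s\ge0$, the map
$\psi\mapsto\psi\otimes1$ is an isomorphism
\begin{equation}\label{eq:shift}
\uEnd_H(M)\simeq\uEnd_H(M\otimes\Phi^{\otimes s}),
\end{equation}
and it commutes with traces.
\end{para}

\begin{lemma}\label{l:cyclic}
Let $M,M'$ be lattices, and let $u:\Phi\to Q$ be a $G$-map to a permutation
lattice. Any $G$-map $M\otimes\Phi\to M'$ which factors through $1\otimes u$
is a sum of maps $\Tr_C^G(\psi_C)$, where $C\subset G$ is cyclic and $\psi_C$
is a $C$-map.
\end{lemma}

\begin{proof}
We may assume that $Q=\Z[G/H]$. Then $u$ corresponds to an $H$-invariant
linear form $\lambda$ on $\Phi$. By Frobenius reciprocity, the given map is
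$\Tr_H^G(\sigma\circ(1\otimes\lambda))$ for some $H$-map $\sigma:M\to M'$.

The dual of \eqref{eq:phi} gives isomorphisms
\[\hat H^0(H,\Phi^\vee)\simeq\hat H^{-2}(H,\Z)=H^{\mathrm{ab}},\]
compatible with corestriction. The group $H^{\mathrm{ab}}$ is generated by the
images of the cyclic subgroups of $H$. Hence $\lambda$ is a sum of forms
$\Tr_C^H(\lambda_C)$ with $C$ cyclic, the trivial subgroup accounting for the
norms. We take $\psi_C=\sigma\circ(1\otimes\lambda_C)$.
\end{proof}

\begin{proposition}\label{p:app}
Let $n\ge2$.\\
a) The integer $|G|/e$ divides $\nu(N,\dots,N)$.\\
b) If $T$ is split by $L$ and is not retract rational, then
$\nu(T,N,\dots,N)>1$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:nu}, we may use the lattice $\Phi$ for each copy of $N$.

a) By \eqref{eq:shift}, the group $\uEnd_H(\Phi^{\otimes n})$ is cyclic of
order $|H|$ and is generated by the identity. The trace $\Tr_C^G$ multiplies
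the identity by $[G:C]$. The greatest common divisor of these indices, for $C$
cyclic, is $|G|/e$. By Lemma \ref{l:cyclic}, the negligible endomorphisms of
$\Phi^{\otimes n}$ therefore map to zero in the quotient $\Z/(|G|/e)$ of
$\uEnd_G(\Phi^{\otimes n})$. The identity maps to $1$, which proves a).

b) Let $F$ be as in \eqref{eq:res}, and put $\Psi=\Phi^{\otimes(n-1)}$. Let
$I\subset\End_G(F)$ be the ideal of endomorphisms which factor through a
permutation lattice. It contains those which factor through a free
$\Z[G]$-module. It also contains $\Tr_C^G(\psi)$ for every cyclic subgroup $C$
and every $\psi\in\End_C(F)$. Indeed, $F$ is invertible as a $C$-lattice by
\S\ref{retract} (2). So $\psi$ factors through a permutation $C$-lattice, and
its trace factors through the induced $G$-lattice.

We claim that \eqref{eq:shift} carries every negligible endomorphism of
$F\otimes\Psi$ to the class of an element of $I$. There are two kinds of
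generators to consider. Those attached to one of the factors $\Phi$ are sums
of traces from cyclic subgroups by Lemma \ref{l:cyclic}, and \eqref{eq:shift}
commutes with traces. The others have the form $s\circ(u\otimes1)$, with
$u:F\to Q$ and $s:Q\otimes\Psi\to F\otimes\Psi$. By \S\ref{phi}, we have
$s=s_0\otimes1$ modulo projectives for some $G$-map $s_0:Q\to F$, and
$s_0u\in I$. This proves the claim.

If $\nu(T,N,\dots,N)=1$, the claim shows that the identity of $F$ lies in $I$.
Then $F$ is invertible, and $T$ is retract rational by \S\ref{retract} (1).
\end{proof}

\end{document}
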